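\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CP{{\mathbb C}P}
\def\RP{{\mathbb R}P}
\def\BZ{{\boldsymbol Z}}
\def\Bz{{\boldsymbol z}}
\def\ee{{\boldsymbol e}}
\def\BOmega{{\boldsymbol\Omega}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cT{{\cal T}}
\newcommand{\EQ}[1]{\begin{equation}#1\end{equation}}
\newcommand{\SP}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}

\title{\bf All the Rigid $\boldsymbol{\CP^n}$ Magnons\\ and the Elementary Dyon at Finite Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the $\CP^n$ giant magnons that propagate without changing shape. With no assumption that they come from the dressing method, we prove that each of them is a composite of at most $n$ elementary dyons of Hollowood and Miramontes, the neutral limit included, and we give one formula for all of them. We also construct the elementary dyon at finite size. It is an explicit four-parameter elliptic solution, it is the only periodic rigid string in $\CP^2$ close to the infinite dyon, and we compute its charges exactly.
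\end{abstract}

\section{Introduction}

The giant magnons of the $AdS_4\times\CP^3$ string~\cite{ABJM} are solitons of the $\CP^n$ sigma model subject to the Virasoro constraints. The first examples were the Hofman-Maldacena magnon~\cite{HofMal} placed in $\CP^1$ or $\RP^2$~\cite{Embed}, Dorey's dyon~\cite{Dorey} placed in $\RP^3$~\cite{ABR,AA}, and a breather-like solution found by dressing~\cite{Big}. Hollowood and Miramontes~\cite{HM} then constructed a dyon in $\CP^2$, whose $p=\pi$ case had appeared in~\cite{AAS}, and showed that these four solutions are composites or limits of it. Its two-soliton and $N$-soliton solutions were obtained in~\cite{HT} and~\cite{KP}.

To our knowledge, two questions have remained open. The first is whether the list of constituents is complete, since dressing produces solutions but does not exclude others. The second is what the elementary dyon becomes at finite size. The known finite-size magnons~\cite{Finite,ABR} are embeddings of solutions on spheres~\cite{AFZ,OS}. For the elementary dyon, the leading correction to the energy has been computed from the algebraic curve~\cite{LS,AAS} and from L\"uscher's formula~\cite{AAB}, but the string solution has been missing. The Neumann-Rosochatius reduction of~\cite{ABR} does not contain it, because there the $U(1)$ gauge field of the sigma model is set to zero.

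Here we answer the first question for \emph{rigid} magnons, which keep their shape while they move and rotate, and we settle the second. Every rigid magnon is given by formula~\eqref{Mag} below. It is a composite of at most $n$ elementary dyons, in the sense that its charges are the sums of theirs and that its moduli can be used to pull them apart. Scattering states and breathers are not rigid, and this statement does not cover them. The finite-size dyon is given by~\eqref{FS}, and its exact charges by~\eqref{FSJ} and~\eqref{FSTheta}.

Both results follow from one observation. When the gauge field is kept, a rigid string is governed by the energy-dependent Schr\"odinger equation of Jaulent and Miodek~\cite{JM}, whose soliton and finite-gap potentials are known from the theory of water waves~\cite{KB}. We borrow the rigid ansatz from the study of strings on spheres~\cite{KRT}, the use of a resolvent from the Neumann problem~\cite{Moser}, and the construction of self-consistent potentials by linear conditions from~\cite{DKMM}.

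Section~\ref{SM} fixes our conventions, and Section~\ref{Spec} derives the spectral problem. In Section~\ref{Rigid} we construct the rigid magnons, compute their charges and prove that there are no others. Section~\ref{FinSec} contains the finite-size dyon. In Section~\ref{Comp} we separate the magnons into their constituents and locate the known solutions. The leading finite-size correction is extracted in Appendix~\ref{App}.

\section{The $\boldsymbol{\CP^n}$ Sigma Model}
\label{SM}

We represent a point of $\CP^n$ by a unit vector $\BZ\in{\mathbb C}^{n+1}$, defined up to a phase, and write $D_\mu=\partial_\mu-\BZ^\dagger\partial_\mu\BZ$. The equations of motion and the Virasoro (or Pohlmeyer) constraints are
\EQ{
(D_x^2-D_t^2)\BZ+\big(|D_x\BZ|^2-|D_t\BZ|^2\big)\BZ=0\,,\qquad |D_t\BZ\pm D_x\BZ|^2=1\,.
\label{EOM}
}
The vacuum is
\EQ{
\BZ_{\rm vac}(t)=\tfrac1{\sqrt2}\big(e^{it}\ee_++e^{-it}\ee_-\big)\,,
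}
with $\ee_\pm$ orthonormal. A \emph{magnon} is a solution such that, as $x\to\pm\infty$ at any fixed $t$, the projector $\BZ\BZ^\dagger$ and its first derivatives tend to those of $\BZ_{\rm vac}(t+t_\pm)$, for some constants $t_\pm$.

A piece of string of length $L=\int dx$ carries the charges
\EQ{
J_a=\int dx\;{\rm Im}\big(Z_a^\dagger D_tZ_a\big)\,,\qquad \cE=L-J_++J_-\,,\qquad p=\Delta\varphi_+-\Delta\varphi_-\,,
}
where $\Delta\varphi_a$ is the change in the phase of the component $Z_a$ along the string at fixed $t$. The charge of a component orthogonal to $\ee_\pm$ will be called $Q$. In the conventions of~\cite{AAS}, the quantities $\Delta-\frac12J$ and $\frac12Q$ are $\sqrt{2\lambda}$ times our $\cE$ and $Q$. The dispersion relation of the elementary dyon is then
\EQ{
\cE=\sqrt{Q^2+\sin^2\tfrac p2}\,.
\label{Disp}
}

\section{Rigid Strings and their Spectral Problem}
\label{Spec}

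For a velocity $v=\tanh\vartheta$, let
\EQ{
c=\cosh\vartheta\,,\qquad s=\sinh\vartheta\,,\qquad \tau=ct-sx\,,\qquad\sigma=cx-st\,,
}
so that $t=c\tau+s\sigma$. A solution is \emph{rigid} if it has the form
\EQ{
\BZ=e^{iW\tau}\Bz(\sigma)
}
for some $|v|<1$ and some constant Hermitian matrix $W$. Adding a multiple of the identity to $W$ does not change the solution. A prime will always denote $\partial_\sigma$, and we choose the phase of $\Bz$ so that $\Bz^\dagger\Bz'=0$.

Let $z_a$ be the projection of $\Bz$ on the eigenspace of $W$ with eigenvalue $w_a$, and put $\rho_a=|z_a|^2$ and $\ell_a={\rm Im}\,z_a^\dagger z_a'$. Then $D_\tau\BZ=i(W-m)\BZ$, where
\EQ{
m=\sum_aw_a\rho_a
\label{mdef}
}
is the gauge field. The equations of motion say that $z_a$ solves
\EQ{
\psi''+V\psi=0\,,\qquad V(w,\sigma)=w^2-2m(\sigma)\,w+u(\sigma)\,,
\label{JM}
}
at $w=w_a$. The real function $u$ is the Lagrange multiplier for $|\Bz|=1$, namely $u=|\Bz'|^2-\sum_aw_a^2\rho_a+2m^2$. It follows that the $\ell_a$ are constant and that $\Bz$ is real analytic. The Virasoro constraints become
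\EQ{
H\equiv|\Bz'|^2+\sum_aw_a^2\rho_a-m^2=c^2+s^2\,,\qquad\sum_aw_a\ell_a=cs\,,
\label{Vir}
}
and the charges are
\EQ{
J_a=\int d\sigma\,\big[(w_a-m)\rho_a-v\ell_a\big]\,.
\label{Jrigid}
}

For a function $R(w,\sigma)$ we define
\EQ{
\cD[R]=\tfrac12RR''-\tfrac14R'^{\,2}+VR^2\,.
}
Differentiation gives three standard properties:
\begin{itemize}
\item[(a)] $\cD[R]'=\frac12R\,(R'''+4VR'+2V'R)$.
\item[(b)] If $\psi_1$ and $\psi_2$ solve~\eqref{JM}, then $\cD[\psi_1\psi_2]=-\frac14(\psi_1'\psi_2-\psi_1\psi_2')^2$.
\item[(c)] If $\cD[R]=y^2$ is independent of $\sigma$, then $\sqrt R\exp\big(\pm iy\int d\sigma/R\big)$ solve~\eqref{JM}.
\end{itemize}
We apply them to the resolvent
\EQ{
A(w,\sigma)=\Bz^\dagger(w-W)^{-1}\Bz=\sum_a\frac{\rho_a}{w-w_a}\,.
}
Each $\rho_a$ satisfies $\rho_a'''+4V\rho_a'+2V'\rho_a=0$ at $w=w_a$. Using $\sum_a\rho_a=1$ and~\eqref{mdef}, we find
\EQ{
A'''+4VA'+2V'A=\sum_a\big[4(w+w_a-2m)\rho_a'-4m'\rho_a\big]=0\,.
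}
Hence \emph{the rational function $\cD[A]$ is independent of $\sigma$}. Notice also that the zeros of $A$ are real, because $\rho_a\geq0$, and that they are simple and interlace the poles.

The resolvent also provides a convenient way of checking a solution. Suppose that $|\Bz|=1$, $\Bz^\dagger\Bz'=0$, and that the $z_a$ solve~\eqref{JM} for some real functions $m$ and $u$. In the expansion of $\cD[A]$ at large $w$, the coefficient of $1/w$ is $2(\sum_aw_a\rho_a-m)$. When it vanishes, the coefficient of $1/w^2$ is $H$. So $\BZ$ satisfies~\eqref{EOM} if and only if
\EQ{
\cD[A]=1+\frac{c^2+s^2}{w^2}+O(w^{-3})\qquad\text{and}\qquad\sum_aw_a\ell_a=cs\,.
\label{Test}
}

The vacuum has $w_\pm=\pm c$, $\ell_\pm=\pm s/2$ and $V=w^2-1$, together with
\EQ{
A_{\rm vac}=\frac w{w^2-c^2}\,,\qquad\cD[A_{\rm vac}]=(w^2-1)A_{\rm vac}^2\,.
\label{Avac}
}

\section{The Rigid Magnons}
\label{Rigid}

The magnons are labelled by a polynomial of degree $g=N+\nu$,
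\EQ{
G(w)=w^\nu\prod_{a=1}^N(w-\omega_a)=\prod_{j=1}^g(w-\omega_j)\,,\qquad 0\leq N\leq n-1\,,\quad\nu\in\{0,1\}\,.
\label{Gdef}
}
The frequencies $\omega_1,\ldots,\omega_N$ are distinct numbers in $(-1,1)$, and $\nu=1$ is required if one of them vanishes. Thus $w=0$ is the only possible double root. We write $\omega_j=\cos\theta_j$ and $\kappa_j=\sin\theta_j$, with $0<\theta_j<\pi$.

The remaining data are $N$ orthonormal vectors $\BOmega_a$, orthogonal to $\ee_\pm$, and a real analytic function $B(\theta)$ defined near the $\theta_j$, such that
\EQ{
B(\theta_j)\neq0\,,\qquad d_aB(\theta_a)>0\quad(a=1,\ldots,N)\,,\qquad d_a=\mathop{\rm Res}_{w=\omega_a}\frac{A_{\rm vac}}{G}\,.
\label{Signs}
}
Only the values $B(\theta_j)$, and the first derivative at a double root, will matter. They amount to $g$ real moduli.

\subsection{Construction}
\label{Constr}

Put $w=\cos\theta$. Let $\cT_g$ be the $(g+1)$-dimensional real space of trigonometric polynomials $f(\theta)=\sum_{k=0}^gf_ke^{i(k-g/2)\theta}$ that are real for real $\theta$. For $f\in\cT_g$, define
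\EQ{
\psi(\theta)=e^{\sigma\sin\theta}f(\theta)\,,\qquad R(w)=2^{-g}\,\psi(\theta)\psi(-\theta)\,.
\label{psiR}
}
Then $R$ is a polynomial of degree at most $g$, in which the coefficient of $w^g$ is $|f_g|^2$. At each $\sigma$ we impose $g$ real linear conditions on $f$:
\EQ{
\frac{\psi(\theta)-B(\theta)\psi(-\theta)}{G(\cos\theta)}\quad\text{is regular at every }\theta_j\,.
\label{Node}
}
They have a non-zero solution by counting dimensions.

We first show that any non-zero solution has $f_g\neq0$. The residues of $wR/[(w^2-1)G]$ add up to $|f_g|^2$, which gives
\EQ{
2^g|f_g|^2=\frac{f(0)^2}{2G(1)}+\frac{f(\pi)^2}{2|G(-1)|}+\sum_{a=1}^N\frac{c^2-\omega_a^2}{1-\omega_a^2}\,d_aB(\theta_a)\,\psi(-\theta_a)^2\,.
}
All the terms are non-negative. If $f_g=0$, then $f$ has $N+2>g$ distinct zeros modulo $2\pi$, and so it vanishes identically.

Next, let $f$ and $\tilde f$ be two solutions. The combination $f(\theta)\tilde f(-\theta)-f(-\theta)\tilde f(\theta)$ is $\sin\theta$ times a polynomial in $w$ of degree less than $g$. By~\eqref{Node} that polynomial is divisible by $G$, so it is zero. Its top coefficient shows that $\tilde f_g/f_g$ is real, and the previous paragraph then gives $\tilde f=(\tilde f_g/f_g)f$. Therefore~\eqref{Node} and the normalization $|f_g|=1$ determine, up to a sign, a function $f(\theta,\sigma)$ that is analytic for all real $\sigma$.

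The corresponding $\psi$ solves~\eqref{JM}. Indeed,
\EQ{
e^{-\sigma\sin\theta}(\psi''+V\psi)=f''+2\sin\theta\,f'+(1+u-2m\cos\theta)f\,.
}
If we choose $m=-if_g'/f_g$, which is real, the terms in $e^{\pm i(g/2+1)\theta}$ cancel and the right-hand side belongs to $\cT_g$. It also satisfies~\eqref{Node}, because $B$ is independent of $\sigma$ and $V$ is even in $\theta$. It is therefore a real multiple of $f$, and we choose $u$ to make it vanish.

The Wronskian of $\psi(\theta)$ and $\psi(-\theta)$ is $2^{g+1}\sin\theta$ times a monic polynomial of degree $g$, which is divisible by $G$. Together with property (b), this gives
\EQ{
\psi'(\theta)\psi(-\theta)-\psi(\theta)\psi'(-\theta)=2^{g+1}\sin\theta\;G(w)\,,\qquad\cD[R]=(w^2-1)G^2\,.
\label{Wr}
}

The magnon is obtained by evaluating $\psi$ at the points $\theta=i\vartheta$, $\pi+i\vartheta$ and $-\theta_a$, where $w=c$, $-c$ and $\omega_a$:
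\SP{
\BZ=2^{-g/2}\Big[\,&\frac{e^{it}f(i\vartheta,\sigma)}{\sqrt{2G(c)}}\,\ee_++\frac{e^{-it}f(\pi+i\vartheta,\sigma)}{\sqrt{2|G(-c)|}}\,\ee_-\\
&+\sum_{a=1}^N\sqrt{d_aB(\theta_a)}\;e^{i\omega_a\tau-\kappa_a\sigma}f(-\theta_a,\sigma)\,\BOmega_a\Big]\,.
\label{Mag}
}
The squared moduli of these components are the residues of $A_{\rm vac}R/G$. Hence
\EQ{
A=A_{\rm vac}\,R/G\,,
\label{ARG}
}
and in particular $|\Bz|=1$. The first equation in~\eqref{Wr} gives $\ell_\pm=\pm s/2$, and the other $\ell_a$ vanish. So $\Bz^\dagger\Bz'=0$ and $\sum_aw_a\ell_a=cs$. The second equation shows that $\cD[A]$ has its vacuum value. Both conditions in~\eqref{Test} hold, and~\eqref{Mag} is a solution.

It remains to check the boundary conditions. The linear system~\eqref{Node} depends on $\sigma$ only through the factors $e^{-2\kappa_j\sigma}$. This is true at a double root as well, since $\sin\theta$ is stationary at $\pi/2$. As $\sigma\to\pm\infty$ the system tends to one of full rank, which requires $f$ to vanish at the points $\pm\theta_j$, counted with multiplicity. Up to a sign, therefore,
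\EQ{
f\longrightarrow f_\pm=\prod_{j=1}^g2\sin\frac{\theta\mp\theta_j}2\,,
\label{Asym}
}
exponentially fast and together with its derivatives. It follows that $R\to G$ and that $\psi(-\theta_a)=\psi(\theta_a)/B(\theta_a)$ decays at both ends. Thus~\eqref{Mag} is a magnon.

\subsection{The charges}

Write $\tilde\psi(\theta)=\psi(-\theta)$. Differentiating~\eqref{JM} with respect to $\theta$ gives
\EQ{
\big(\tilde\psi\,\partial_\theta\psi'-\tilde\psi'\,\partial_\theta\psi\big)'=2^{g+1}\sin\theta\;(w-m)R\,.
}
By~\eqref{Asym}, the bracket behaves as $2^gG\,[\,w+2\sin\theta\,(\sigma w+\partial_\theta\log f_\pm)]$ when $\sigma\to\pm\infty$. Integrating, and using~\eqref{ARG},
\EQ{
\int_{-\infty}^\infty d\sigma\,\big[(w-m)A-wA_{\rm vac}\big]=A_{\rm vac}\,\partial_\theta\log\frac{f_+}{f_-}=-A_{\rm vac}\sum_{j=1}^g\frac{\kappa_j}{w-\omega_j}\,.
}
According to~\eqref{Jrigid}, the residues at $w=\pm c$ and $w=\omega_a$ are the charges relative to the vacuum. We obtain
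\EQ{
\cE=\sum_{j=1}^g\cE_j\,,\qquad\cE_j=\frac{c\,\kappa_j}{c^2-\omega_j^2}\,,\qquad Q_j=\frac{\omega_j\kappa_j}{c^2-\omega_j^2}\,,
\label{Add}
}
where $Q_a$ is the charge along $\BOmega_a$, and a root at zero is neutral. The momentum follows from~\eqref{Mag} and~\eqref{Asym}:
\EQ{
e^{ip}=\frac{f_+(i\vartheta)f_-(\pi+i\vartheta)}{f_-(i\vartheta)f_+(\pi+i\vartheta)}=\prod_{j=1}^ge^{ip_j}\,,\qquad e^{ip_j}=\frac{s+i\kappa_j}{s-i\kappa_j}\,.
\label{Addp}
}
Since $\sin^2(p_j/2)=\kappa_j^2/(c^2-\omega_j^2)$, each triple $(\cE_j,Q_j,p_j)$ satisfies~\eqref{Disp}.

\subsection{Completeness}

We now prove that \emph{every rigid magnon is of the form~\eqref{Mag}, up to constant phase rotations of $\ee_\pm$}.

Take any rigid magnon. At $x\to\infty$, the relation $\partial_\tau(\BZ\BZ^\dagger)=i[W,\BZ\BZ^\dagger]$ says that $\BZ_{\rm vac}(t)$ is an eigenvector of $W-c(\ee_+\ee_+^\dagger-\ee_-\ee_-^\dagger)$ for every $t$. After shifting $W$ by a constant, we therefore have $W\ee_\pm=\pm c\,\ee_\pm$.

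The components of $\Bz$ orthogonal to $\ee_\pm$ tend to zero, together with their derivatives. Such a component with eigenvalue $\pm c$ has zero Wronskian with $z_\pm$. It is then proportional to $z_\pm$, which does not decay, and so it vanishes. In any other eigenspace, the real and imaginary parts of all the components have zero mutual Wronskians. Hence $z_a$ is a real function times a constant unit vector $\BOmega_a$. Let $\omega_1,\ldots,\omega_N$ be the eigenvalues, other than $\pm c$, for which $z_a\not\equiv0$. Clearly $N\leq n-1$.

Set $\nu=0$ if no $\omega_a$ vanishes and $A(0,\sigma)\equiv0$, and set $\nu=1$ otherwise. Define $G$ by~\eqref{Gdef} and $R$ by~\eqref{ARG}. Then $R$ is a monic polynomial of degree $g$ with real roots, and it tends to $G$ at infinity. There is no fixed $w$ at which $R$ vanishes for all $\sigma$: such a point would be a root of $G$, and those are excluded by the definitions of $\omega_a$ and $\nu$. Since $\cD[A]$ is constant, it has the value~\eqref{Avac}, so that
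\EQ{
\cD[R]=(w^2-1)G^2\,,\qquad R'(\mu)^2=4(1-\mu^2)G(\mu)^2\quad\text{at any root $\mu$ of $R$}\,.
\label{Roots}
}

This forces $|\omega_a|<1$. Suppose that $|\omega_a|\geq1$. For large $\sigma$, $R$ has a single root $\mu$ close to $\omega_a$, and
\EQ{
\rho_a=(\omega_a-\mu)\Big[\frac{\omega_a}{\omega_a^2-c^2}+o(1)\Big]\,.
}
By~\eqref{Roots}, either $\mu=\omega_a$ or $|\mu|\leq1$. If $|\omega_a|>1$, only the first is possible. If $|\omega_a|=1$, then $c>1$, and $\rho_a\geq0$ requires $|\mu|\geq1$, so again $\mu=\omega_a$. In both cases $z_a$ vanishes for large $\sigma$, and hence everywhere, which is a contradiction.

By analyticity, we can choose $\sigma_0$ such that $R(w,\sigma_0)$ is non-zero at $w=\pm1$, $\pm c$ and $\omega_j$. Its roots are then simple, and~\eqref{Roots} allows us to write them as $\cos\alpha_j$, with the signs of the real angles $\alpha_j$ fixed by
\EQ{
R'(\cos\alpha_j,\sigma_0)=2\sin\alpha_j\;G(\cos\alpha_j)\,.
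\label{Sheet}
}
Define
\EQ{
F(\theta)=\prod_{j=1}^g2\sin\frac{\theta-\alpha_j}2\,,\qquad\Phi(\theta,\sigma)=\frac{\frac12R'+G\sin\theta}R\,,
}
and note that $F(\theta)F(-\theta)=2^gR(w,\sigma_0)$. Let $\psi(\theta,\sigma)$ be the solution of~\eqref{JM} with $\psi=e^{\sigma_0\sin\theta}F$ and $\psi'=\Phi\psi$ at $\sigma=\sigma_0$. The possible poles of $\Phi F$ at $\theta=-\alpha_j$ are cancelled by~\eqref{Sheet}. The initial data are thus entire in $\theta$, and so is $\psi$.

For non-real $w$, property (c) gives $\psi=e^{\sigma_0\sin\theta}F\exp\int_{\sigma_0}^\sigma\Phi\,d\sigma$. Because $R$ and $G$ are monic of the same degree, $\Phi-\sin\theta$ stays bounded as $|{\rm Im}\,\theta|\to\infty$, uniformly on bounded intervals of $\sigma$. Hence $f=e^{-\sigma\sin\theta}\psi$ is entire and $O(e^{g|{\rm Im}\,\theta|/2})$. It is also real for real $\theta$, and $f(\theta+2\pi)=(-1)^gf(\theta)$. By Liouville's theorem, $f\in\cT_g$. The same expression for $\psi$ yields~\eqref{psiR} and~\eqref{Wr}, and in particular $|f_g|=1$.

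Finally, put $B(\theta)=\psi(\theta,\sigma_0)/\psi(-\theta,\sigma_0)$, which is finite and non-zero at the $\theta_j$. The function $\psi(\theta)-B\psi(-\theta)$ solves~\eqref{JM} and vanishes at $\sigma_0$. By~\eqref{Wr}, its derivative there is divisible by $G$ near each $\theta_j$. So~\eqref{Node} holds for every $\sigma$. Moreover,
\EQ{
\rho_a=d_aR(\omega_a)=2^{-g}d_aB(\theta_a)\,\psi(-\theta_a)^2\,,
}
which implies~\eqref{Signs}. The given magnon and the solution~\eqref{Mag} built from these data have the same $\rho_a$ and $\ell_a$, and both are analytic. Their components therefore agree up to constant phases, as claimed.

\section{The Finite-Size Dyon}
\label{FinSec}

For $N=1$ and $\nu=0$, the resolvent~\eqref{ARG} has one moving zero and one zero fixed at $w=0$. We shall see in Section~\ref{Comp} that this is the elementary dyon. Its finite-size version is a periodic solution in $\CP^2$ with the same property. We treat positive charge; the opposite sign is obtained by complex conjugation and the exchange of $\ee_+$ and $\ee_-$.

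\subsection{The solution}

Take four real parameters $(S,b,\epsilon,\vartheta)$. With $\eta=\vartheta+\epsilon$ and $X(w)=w(w-S)$, define
\SP{
C(w)&=(X-\sinh^2\epsilon)(X-\cosh^2\epsilon)+b\,(w-S)\,,\\
P(w)&=w\,(X-c^2-\sinh^2\epsilon)+b\cosh^2\eta\,,\\
Y(w)&=X\tanh\eta-\sinh\epsilon\cosh\epsilon\,.
\label{Polys}
}
Using $c^2+\sinh^2\epsilon=\cosh\eta\cosh(\eta-2\epsilon)$, one checks that
\EQ{
C=Y^2+\frac{(w-S)\,P}{\cosh^2\eta}\,,\qquad wY=P\tanh\eta+cs\,w-b\sinh\eta\cosh\eta\,.
\label{Ident}
}
We require that $S\geq0$, $b>0$, and that $C$ has four distinct real roots with
\EQ{
e_4<e_3\leq S\leq e_2<e_1\,.
\label{Range}
}
This holds, for instance, when $0<S<1$ and $(b-S,\epsilon)$ is small and non-zero. To see it, write
\EQ{
C=(w-S)^2(w^2-1)+(b-S)(w-S)-2X\sinh^2\epsilon+\sinh^2\epsilon\cosh^2\epsilon\,,
\label{Cnear}
}
and note that either $C(S)>0$ or $S$ is a simple root.

On the interval $(e_2,e_1)$ we have $C<0$, and so $P<0$ by~\eqref{Ident}. Since $P(0)>0$, the cubic $P$ has three real roots, ordered as
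\EQ{
w_-<0<w_0\leq e_2<e_1\leq w_+\,.
\label{Order}
}
They will be the eigenvalues of $W$. Let $\mu(\sigma)$ be the solution of $\mu'^{\,2}=-4C(\mu)$ that oscillates between $e_2$ and $e_1$:
\EQ{
\mu=e_3+\frac{e_2-e_3}{1-{\sf n}\,{\rm sn}^2(\gamma\sigma,k)}\,,
\label{mu}
}
where
\EQ{
\gamma^2=(e_1-e_3)(e_2-e_4)\,,\qquad k^2=\frac{(e_1-e_2)(e_3-e_4)}{\gamma^2}\,,\qquad{\sf n}=\frac{e_1-e_2}{e_1-e_3}\,.
}
With $\ee_0=\BOmega$ a unit vector orthogonal to $\ee_\pm$, the finite-size dyon is
\EQ{
\BZ=\sum_{a=\pm,0}\sqrt{h_a(w_a-\mu)}\;\exp\Big[iw_a\tau+iY(w_a)\int_0^\sigma\frac{d\sigma}{w_a-\mu}\Big]\ee_a\,,\qquad h_a=\frac{w_a}{\partial_wP(w_a)}\,.
\label{FS}
}
The ordering~\eqref{Order} makes all three radicands non-negative. If $w_a$ equals $e_1$ or $e_2$, then $Y(w_a)=0$. In that case the integral is omitted, and the square root is continued analytically through its zeros.

To verify the solution, define
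\EQ{
V=\frac{C(w)-C(\mu)-(w-\mu)\,\partial_wC(\mu)}{(w-\mu)^2}\,.
}
This is a monic quadratic in $w$ of the form~\eqref{JM}, with $m=S-\mu$. From $\mu''=-2\partial_wC(\mu)$ we get $\cD[w-\mu]=C(w)$. Since $C(w_a)=Y(w_a)^2$, property (c) shows that each $z_a$ solves~\eqref{JM}, with $\ell_a=h_aY(w_a)$. Partial fractions and the second identity in~\eqref{Ident} give
\EQ{
A=\frac{w(w-\mu)}P\,,\qquad\sum_a\frac{\ell_a}{w-w_a}=\frac{cs\,w-b\sinh\eta\cosh\eta}P\,.
\label{PF}
}
At large $w$ these imply $|\Bz|=1$, $\sum_a\ell_a=0$ and $\sum_aw_a\ell_a=cs$. Finally,
\EQ{
\cD[A]=\frac{w^2C}{P^2}=\frac{X^2-(1+2\sinh^2\epsilon)X+O(w)}{X^2-2(c^2+\sinh^2\epsilon)X+O(w)}=1+\frac{c^2+s^2}{w^2}+O(w^{-3})\,.
}
Thus~\eqref{Test} holds, and~\eqref{FS} solves the equations of motion and both Virasoro constraints.

\subsection{The exact charges}

Let ${\bf K}$, ${\bf E}$ and $\boldsymbol\Pi$ be the complete elliptic integrals of modulus $k$, with $\boldsymbol\Pi({\sf n})=\int_0^{\bf K}dy/(1-{\sf n}\,{\rm sn}^2y)$. One dyon corresponds to one period of $\mu$, so that
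\EQ{
T=\frac{2{\bf K}}\gamma\,,\qquad L=\frac Tc\,.
}
In~\eqref{Jrigid} we have $(w_a-m)\rho_a=h_a[X(w_a)-X(\mu)]$. The equation for $\mu$, together with $\sum_ie_i=2S$, gives
\SP{
X(\mu)+\tfrac14\big[\log(\mu-e_3)\big]''&=X(e_3)+\frac{\partial_wC(e_3)}{2(\mu-e_3)}\\
&=\tfrac12\gamma^2\,{\rm dn}^2(\gamma\sigma,k)-\tfrac12(e_1e_2+e_3e_4)\,.
}
Integrating over a period,
\EQ{
J_a=h_a\Big[\Big(X(w_a)-vY(w_a)+\tfrac12(e_1e_2+e_3e_4)\Big)T-\gamma\,{\bf E}\Big]\,.
\label{FSJ}
}
By~\eqref{mu}, the phase of $z_a$ advances in one period by
\EQ{
\Theta_a=\frac{2Y(w_a)}{\gamma\,(w_a-e_3)}\Big[{\bf K}+\frac{e_2-e_3}{w_a-e_2}\,\boldsymbol\Pi({\sf n}_a)\Big]\,,\qquad{\sf n}_a={\sf n}\,\frac{w_a-e_3}{w_a-e_2}\,.
\label{FSTheta}
}
When $Y(w_a)=0$, this is replaced by $\Theta_a=\pi$ if $w_a\in\{e_1,e_2\}$, and by $\Theta_a=0$ otherwise. At fixed $t$ the phase changes by $\Delta\varphi_a=\Theta_a-vw_aT$, and hence
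\EQ{
\cE=L-J_++J_-\,,\qquad Q=J_0\,,\qquad p=\Theta_+-\Theta_--v(w_+-w_-)T\,.
}
This is the exact classical dispersion relation in parametric form. The four parameters correspond to $L$, $p$, $Q$ and $\Theta_0$, the last being the relative phase between the polarizations of neighbouring dyons. A chain of $M$ dyons forms a closed string precisely when all the differences $M(\Delta\varphi_a-\Delta\varphi_b)$ are multiples of $2\pi$.

If $b,S\to\omega\in(0,1)$ and $\epsilon\to0$, then $C\to(w-\omega)^2(w^2-1)$ and $P\to(w^2-c^2)(w-\omega)$, and the period diverges. Around a maximum of $\mu$, the solution converges, up to constant phases, to the magnon with $G=w-\omega$.

\subsection{Uniqueness}

Fix an infinite dyon with $0<\omega<1$. Consider any rigid solution in $\CP^2$ whose densities $\rho_a$ are periodic and not all constant. Suppose that its $W$ and $v$ are sufficiently close to those of the dyon, and that $(\Bz,\Bz')$ stays sufficiently close to the dyon's orbit, up to the phases of the components. We show that \emph{this solution is~\eqref{FS}, up to a translation and a unitary rotation}.

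Let $P=\det(w-W)$. The sextic $C_6=P^2\cD[A]$ is close to $w^2(w-\omega)^2(w^2-1)$, so it is strictly concave near $w=0$. The resolvent has a simple zero $\mu_0(\sigma)$ in that region. Evaluating $C_6=\cD[PA]$ there shows that $C_6(\mu_0)\leq0$, with equality when $\mu_0'=0$. If $\mu_0$ were not constant, $C_6$ would vanish at its minimum and its maximum, and by concavity it would be positive in between. So $\mu_0$ is constant, and we shift $W$ to make it zero. Then $A=w(w-\mu)/P$ and $C_6=w^2C$, with $C$ a quartic and $\mu'^{\,2}=-4C(\mu)$.

Since $\sum_a\ell_a=0$ and $\sum_aw_a\ell_a=cs$, we can write
\EQ{
\sum_a\frac{\ell_a}{w-w_a}=\frac{cs\,w-\beta P(0)}{P}\,,
}
where $\beta$ is close to its value $v$ for the dyon. By property (b), the square of this function has the same double poles as $\cD[A]$. In view of~\eqref{Test}, there is a constant $h$ such that
\EQ{
w^2C=P^2+\big[(c^2+s^2)w+h\big]P+\big[cs\,w-\beta P(0)\big]^2\,.
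\label{Sextic}
}
The right-hand side must have a double zero at the origin, which requires
\EQ{
h=-(1+\beta^2)P(0)\,,\qquad(1-\beta^2)\,\partial_wP(0)=2cs\beta-c^2-s^2\,.
}
Put $\beta=\tanh(\vartheta+\epsilon)$, $b=(1-\beta^2)P(0)$ and $S={\rm Tr}\,W$. The second condition becomes $\partial_wP(0)=-c^2-\sinh^2\epsilon$, so $P$ is the cubic in~\eqref{Polys}. Then~\eqref{Sextic} gives the quartic in~\eqref{Polys}, and the $\rho_a$ and $\ell_a$ are those of~\eqref{PF}. Finally, $(b-S,\epsilon)$ is small, and it is non-zero because $\mu$ is periodic and non-constant. So~\eqref{Range} holds, which completes the proof.

\section{Decomposing all the Rigid $\boldsymbol{\CP^n}$ Magnons}
\label{Comp}

Eqs.~\eqref{Add} and~\eqref{Addp} assign one constituent to each root of $G$. To separate the constituents, choose a root $\omega_j$ and let $B(\theta_j)\to0$, with the other data fixed. If the root is double, keep $\partial_\theta B(\theta_j)\neq0$. At fixed $\sigma$, the limit of~\eqref{Node} requires $f=2\sin\frac12(\theta-\theta_j)\,\hat f$, where $\hat f\in\cT_{g-1}$ satisfies~\eqref{Node} for
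\EQ{
\hat G=\frac G{w-\omega_j}\,,\qquad\hat B=-B\;\frac{\sin\frac12(\theta+\theta_j)}{\sin\frac12(\theta-\theta_j)}\,.
}
For $\omega_a\neq\omega_j$, both $d_a$ and $B(\theta_a)$ are multiplied by factors with the sign of $\omega_a-\omega_j$, so the new data satisfy~\eqref{Signs}. By Section~\ref{Constr} the limiting system has full rank, and $\BZ$ converges to a magnon with $g-1$ roots.

The missing constituent lies near $\sigma_*=(2\kappa_j)^{-1}\log|B(\theta_j)|$, or twice this value for a double root. Moving the origin to $\sigma_*$ replaces $B$ by $Be^{-2\sigma_*\sin\theta}$. In the same limit, $f$ now acquires the factors $\sin\frac12(\theta+\theta_k)$ for all $k\neq j$, and what remains is the magnon with $G=w-\omega_j$. By repeating the process, the magnon is split into $g$ magnons with a single root each.

The known rigid solutions can be identified from their transverse frequencies, which give the $\omega_a$, and their energy, which then gives $\nu$ through~\eqref{Add}.

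(i) The dyon of~\cite{HM}, with dressing pole $\xi=re^{ip/2}$, is rigid and has a single transverse frequency $\omega$. Its parameters are
\EQ{
(c,\;s,\;\kappa,\;\omega)=\frac{\big(1+r^2,\;2r\cos\frac p2,\;2r\sin\frac p2,\;1-r^2\big)}{\sqrt{(1-r^2)^2+4r^2\sin^2\frac p2}}\,.
}
Its energy $\frac{1+r^2}{2r}\sin\frac p2$ equals $c\kappa/(c^2-\omega^2)$, so $G=w-\omega$. All $|v|<1$ and $0<|\omega|<1$ are obtained with $r\neq1$ and $0<p<2\pi$. Hence every magnon with a single non-zero root is an elementary dyon.

(ii) The Hofman-Maldacena magnon in $\CP^1$ has $N=0$ and $G=w$. It is the neutral limit of (i).

(iii) The Hofman-Maldacena magnon in $\RP^2$ has one transverse component of zero frequency, so $G=w^2$. It consists of two neutral constituents.

(iv) Dorey's dyon in $\RP^3$ has $G=(w-\omega)(w+\omega)$.

(v) The finite-size magnon of~\cite{AFZ}, placed in $\CP^1$, is the limit $b\to0$ of~\eqref{FS}. There $w_0=h_0=0$, so the transverse component disappears. Up to a shift of $\sigma$, the height on the sphere is $\rho_+-\rho_-\propto\mu-\frac12S=a\,{\rm dn}(2a\sigma,1/a)$, with $a^2=\cosh^2\epsilon+\frac14S^2$.

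Combining (i) and (ii) with Section~\ref{Rigid}, we conclude that \emph{every rigid $\CP^n$ magnon is a composite of at most $n$ elementary dyons with a common velocity. The charged constituents have distinct frequencies and mutually orthogonal polarizations, and at most two constituents are neutral.} In particular, a rigid magnon in $\CP^3$ has at most three constituents, and if it has three then at least one of them is neutral.

\appendix

\section{The Leading Finite-Size Correction}
\label{App}

In this appendix we expand the solution of Section~\ref{FinSec} at large $L$, for comparison with~\cite{AAS}.

We first derive a relation between the variations of the charges. Let $q_a=\int_0^T(w_a-m)\rho_a\,d\sigma$. The action of one period is
\EQ{
{\cal S}=\int_0^T\big(|D_\sigma\BZ|^2-|D_\tau\BZ|^2\big)d\sigma=HT-2\sum_aw_aq_a\,.
}
In a family of solutions, only the boundary terms and the explicit dependence on $W$ contribute to its variation:
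\EQ{
d{\cal S}=2\sum_a\ell_a\,d\Theta_a-H\,dT-2\sum_aq_a\,dw_a\,.
}
Compare the two expressions, and substitute~\eqref{Vir}, $T=cL$, $q_a=J_a+s\ell_aL$ and $\Theta_a=\Delta\varphi_a+sw_aL$. The result is $c\,dL=\sum_a(w_a\,dJ_a+\ell_a\,d\Delta\varphi_a)$. In terms of $\chi=\Delta\varphi_0-\frac12(\Delta\varphi_++\Delta\varphi_-)$, it reads
\EQ{
d\cE=\Big(\frac{w_+-w_-}{2c}-1\Big)d(L-\cE)+\frac{2w_0-w_+-w_-}{2c}\,dQ+\frac{\ell_+-\ell_-}{2c}\,dp+\frac{\ell_0}c\,d\chi\,.
\label{First}
}

Now fix $S=\omega\in(0,1)$, $\vartheta\neq0$ and an angle $0<|\phi|<\pi$. Put $\kappa=\sqrt{1-\omega^2}$ and $\zeta=c\kappa+is\omega$, so that $|\zeta|^2=c^2-\omega^2$. We approach the infinite dyon along the ray
\EQ{
\frac{b-\omega}{2\kappa}-i\epsilon=-\frac{\kappa\delta}2\,\frac{\zeta^*}\zeta\,e^{i\phi}\,,\qquad\delta\to0^+\,.
}
To first order in $\delta$, we have $P=(w^2-c^2)(w-\omega)-c\kappa\delta\,{\rm Re}(\zeta^*e^{i\phi})$. Together with~\eqref{Cnear}, this gives to the same order
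\SP{
&e_2-e_3=\delta\,,\qquad w_0-\frac{e_2+e_3}2=-\frac\delta2\cos\phi\,,\qquad Y(w_0)=-\frac{\kappa\delta}2\sin\phi\,,\\
&\frac{w_+-w_-}{2c}-1=\frac{\omega\kappa\delta}{2c|\zeta|^2}\,(c\kappa\cos\phi+s\omega\sin\phi)\,,\qquad\ell_0=\frac{\omega\kappa\delta}{2|\zeta|^2}\sin\phi\,.
\label{Lin}
}

The complete elliptic integrals $T$, $J_a$ and $\Theta_a$ have the standard form $\alpha_1(\delta)+\alpha_2(\delta)\log\delta$, with $\alpha_{1,2}$ analytic at $\delta=0$. Their expansions can therefore be differentiated. The integrands of $\cE$, $Q$ and $\Delta\varphi_\pm$ are $O(\delta)$ at $\mu=e_2$, so these quantities equal their values for the infinite dyon up to $O(\delta\log\delta)$. Furthermore, $1-k^2\simeq2\delta/\kappa^2$ and ${\sf n}_0\to-\tan^2\frac\phi2$, so that $\boldsymbol\Pi({\sf n}_0)\simeq\cos^2\frac\phi2\,\big({\bf K}+\frac\phi2\tan\frac\phi2\big)$. Hence
\EQ{
c\kappa L=\log\frac{8\kappa^2}\delta+O(\delta\log\delta)\,,\qquad\Theta_0=\phi+O(\delta\log\delta)\,,
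\label{Ldelta}
}
and $d\chi/d\delta=-s\omega\,dL/d\delta+O(\log\delta)$.

Let $\cE_\infty=\sqrt{Q^2+\sin^2\frac p2}$. Its derivatives with respect to $Q$ and $p$ agree with the coefficients of $dQ$ and $dp$ in~\eqref{First} up to $O(\delta\log\delta)$. When~\eqref{Lin} is substituted the terms in $\sin\phi$ cancel, and we are left with
\EQ{
\frac d{d\delta}(\cE-\cE_\infty)=-\frac{\omega\kappa\cos\phi}{2c|\zeta|^2}+O(\delta\log^2\delta)\,.
}
We integrate from $\delta=0$, and use~\eqref{Ldelta}, \eqref{Add} and~\eqref{Addp} to eliminate the parameters:
\EQ{
\cE=\cE_\infty-\frac{4Q\sin^4\frac p2\,\cos\Theta_0}{\cE_\infty\sqrt{Q^2+\sin^4\frac p2}}\;\exp\Big[-\frac{\cE_\infty\sin^2\frac p2}{Q^2+\sin^4\frac p2}\,L\Big]+O\big(L^2e^{-2c\kappa L}\big)\,.
}
The prefactor has the dependence on the charge that was found from the algebraic curve in~\cite{AAS}. The appearance of $\Theta_0$ supports the proposal made there that the phase in such corrections measures the relative orientation of adjacent magnons.

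\end{document}
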